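# Entropy bound and the third law for interacting 1D systems in the maximum heat flux limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Using the second law and the finite speed of energy propagation, we bound the entropy of a one-dimensional system that carries a heat flux. For every translation-invariant state of a quantum chain with arbitrary finite-range interactions, the energy density $E$ above the ground state, the time-averaged flux $J$ and the entropy density $S$ obey

$$|J|\le vE,\qquad S\le \tfrac12\left[S_{eq}(E+J/v)+S_{eq}(E-J/v)\right].$$

Here $v$ is the Lieb–Robinson velocity and $S_{eq}$ is the equilibrium entropy. The two-stream description, used so far as a model of independent carriers, is thus a limit that no such interaction can exceed. We also prove that the flux between two thermal halves of a reflection-symmetric chain is at most $v/2$ times the difference of their energy densities. Explicit chains approach all three bounds. In the maximum heat flux limit, $J/v$ acts as a zero-point energy and the temperature defined by the entropy bound vanishes. The corresponding heat capacity vanishes if and only if the equilibrium one does at absolute zero, while the entropy can stay positive. The first two bounds also hold for stationary states of classical anharmonic chains.

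## I. INTRODUCTION

Heat conduction over short times and distances takes matter far from local equilibrium. The energy density alone then no longer fixes the entropy, and extended thermodynamics adds the heat flux as a second state variable. The resulting entropy and temperature depend on the model chosen for the carriers, and several inequivalent proposals exist [1].

Particular attention has been paid to the largest flux that a given energy density can support. Camacho [2] maximized the entropy of a harmonic crystal at fixed flux, found two counterpropagating thermal streams in the Debye approximation, and suggested a nonequilibrium third law. Sobolev [3,4] started from two groups of carriers with velocities $\pm v$. In Ref. [4] their information entropy is $\ln2-I(q)$, where

$$I(q)=\tfrac12\left[(1+q)\ln(1+q)+(1-q)\ln(1-q)\right],\qquad q=J/vE. \tag{1}$$

As $q\to1$, the entropy, temperature and heat capacity of this model tend to zero, and the flux resembles the zero-point energy of a quantum oscillator. These conclusions presuppose well-defined carriers with a single speed. A different extension of the third law concerns driven jump processes at low ambient temperature [5].

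Less is known for general interacting systems. Pendry's limit on heat flow [6] assumes independent carriers, and the exact current of Bernard and Doyon [7] assumes conformal invariance. Kapustin and Spodyneiko [8] showed that the energy current of a lattice system vanishes in equilibrium. Doyon [9] used the Lieb–Robinson bound to obtain a *lower* bound on the current between two reservoirs, assuming a conserved total current and a regularity condition. Shiraishi and Tajima [10] used the same tool to limit the efficiency of fast engines.

Related ideas occur in continuum theories. Averaging a hyperbolic conservation law over its domain of dependence underlies the admissibility and entropy inequalities of Lax–Friedrichs-type schemes [11,12]. We apply this idea to microscopic dynamics. In relativistic physics the analogue of $|J|\le vE$ is the dominant energy condition, and causality has been tied to the entropy deficit near equilibrium [13].

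The purpose of this paper is to replace the two-stream model by inequalities that hold for arbitrary finite-range interactions, and to determine which parts of the proposed third law survive. In section 2 we prove the main bounds, Eqs. (12), (13) and (21), and analyze the maximum heat flux limit. In section 3 we show that the bounds are optimal and compare them with quantum and classical oscillators. Section 4 concludes.

## 2. Model and results

*2.1 Governing equations*

We set $\hbar$, $k_B$ and the lattice spacing to one. Each site carries a finite-dimensional Hilbert space. The Hamiltonian is $H=\sum_xh_x$, where $h_x$ is the translate of an arbitrary Hermitian operator $h_0$ acting on sites $0,\dots,R$. This covers spin chains, ladders and, through the Jordan–Wigner map, interacting fermions. For an interval $\Lambda$, let $H_\Lambda$ be the sum of the terms supported in $\Lambda$. We shift $h_0$ so that the ground-state energy density is zero, and denote the largest energy density by $E_{max}>0$.

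Let $Z_\ell(\beta)=\mathrm{Tr}\,e^{-\beta H_{[1,\ell]}}$ and $\psi(\beta)=\lim_{\ell\to\infty}\ell^{-1}\ln Z_\ell(\beta)$, for real $\beta$. Joining blocks of length $\ell\ge R$ adds $R$ terms per joint, so

$$\ln Z_\ell(\beta)\le \ell\psi(\beta)+R\|h_0\||\beta|. \tag{2}$$

The equilibrium entropy is

$$S_{eq}(E)=\inf_\beta\left[\beta E+\psi(\beta)\right]. \tag{3}$$

It is concave, continuous and nonnegative on $[0,E_{max}]$, and equals $-\infty$ outside.

For such chains $\psi$ is analytic and the Gibbs state is unique at every $\beta$ [14,15]. This state has energy density $E_{eq}(\beta)=-\psi'(\beta)$ and entropy density $\beta E_{eq}+\psi$. The function $E_{eq}$ decreases strictly from $E_{max}$ to $0$. We write $\chi=\psi''$, so that the equilibrium heat capacity is $c=\beta^2\chi$.

A translation-invariant state $\omega$ has energy density $E=\omega(h_0)$ and von Neumann entropy density $S\ge0$. By subadditivity, any $n$ consecutive sites have entropy at least $nS$ [15].

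Let $\tau_t$ be the Heisenberg evolution. The energy current into the right half of the chain, and the heat transferred in time $t$, are

$$j=i\sum_{x\le0<y}[h_x,h_y],\qquad Q(t)=\int_0^t\omega(\tau_u(j))\,du. \tag{4}$$

Only terms with $y-x\le R$ contribute to $j$. In a stationary state $Q=Jt$. For any other state, $J$ denotes an arbitrary limit point of $Q(t)/t$ as $t\to\infty$.

Finally, $v>0$ is any velocity with the following property. For each $w>v$ there are $C,a>0$ such that, for all $n,t\ge0$, some operator $X$ acting on sites $[-n,n]$ satisfies

$$\|\tau_t(h_0)-X\|\le Ce^{-a(n-wt)}. \tag{5}$$

The Lieb–Robinson theorem provides such a $v$ for every chain considered here [16,17].

*2.2 Heat flux and entropy of a finite segment*

Take $\Lambda=A\cup B$ with $A=(-\ell,0]$, $B=(0,\ell]$ and $\ell\ge4R$. Let $K$ be either the open-segment Hamiltonian $H_\Lambda$, or the ring Hamiltonian obtained by adding the $R$ terms that join the two ends. Put $j_K(u)=e^{iKu}je^{-iKu}$.

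Fix $w>v$ and choose $w'\in(v,w)$. The current is a finite sum of products of operators $h_x$ with $|x|\le R$. By Eq. (5), $\tau_u(j)$ therefore lies within $C_1e^{-a(\ell-w'u)}$ of an operator acting on $(-\ell+R,\ell-R]$.

The Hamiltonian $H$ differs from $K$ plus the terms supported outside $\Lambda$ by an operator $W$. This operator contains at most $3R$ terms, none of which acts on $(-\ell+R,\ell-R]$. Duhamel's formula gives

$$\|j_K(u)-\tau_u(j)\|\le\int_0^u\|[W,\tau_{u'}(j)]\|\,du'\le C_2\,u\,e^{-a(\ell-w'u)}. \tag{6}$$

Hence, whenever $\ell\ge wt$,

$$\int_0^t\|j_K(u)-\tau_u(j)\|\,du\le C_2t^2e^{-a(w-w')t}=O(1). \tag{7}$$

In this section $O(1)$ is bounded by a constant that depends only on $h_0$ and $w$. Eq. (7) says that the heat crossing the middle of the segment does not feel the ends until time $\ell/w$.

Now let any density matrix $\rho$ on $\Lambda$ evolve with $K$ for time $t$, and let $U_A,U_B$ be the final mean values of $H_A,H_B$. The evolution preserves the von Neumann entropy $S_{vN}$. The final state has nonnegative relative entropy with respect to any product of Gibbs states on $A$ and $B$. Thus, for all real $\beta_A,\beta_B$,

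$$S_{vN}(\rho)\le\beta_AU_A+\beta_BU_B+\ln Z_\ell(\beta_A)+\ln Z_\ell(\beta_B). \tag{8}$$

*2.3 Nonequilibrium entropy as a function of the heat flux*

Let $\rho$ be the restriction of $\omega$ to $\Lambda$, and use the open segment. Then $i[K,H_B]=j$. The conserved operator $K$ differs from $H_A+H_B$ by $R$ terms. Eq. (7) therefore yields

$$U_B=\ell E+Q(t)+O(1),\qquad U_A=\ell E-Q(t)+O(1). \tag{9}$$

We insert Eqs. (2) and (9) into Eq. (8) and use $S_{vN}(\rho)\ge2\ell S$. With a constant $b$ depending only on $h_0$ and $w$, we obtain for all real $\beta_\pm$

$$2S\le\sum_\pm\left[\beta_\pm\left(E\pm\frac{Q(t)}{\ell}\right)+\psi(\beta_\pm)+\frac{b|\beta_\pm|}{\ell}\right]. \tag{10}$$

The last term is the maximum of $\beta_\pm\delta$ over $|\delta|\le b/\ell$. The resulting expression is convex in $\beta_\pm$ and linear in $\delta$, so the minimax theorem and Eq. (3) give

$$S\le\frac12\sum_\pm\ \max_{|\delta|\le b/\ell}S_{eq}\!\left(E\pm\frac{Q(t)}{\ell}+\delta\right),\qquad \ell\ge\max(wt,4R). \tag{11}$$

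This holds at every finite time, so it also constrains a flux that later relaxes.

For the long-time form, put $\ell=\lceil wt\rceil$ in Eq. (10). Let $t\to\infty$ along a sequence with $Q(t)/t\to J$, then let $w\to v$, and finally minimize over $\beta_\pm$. This proves the main result.

*Every translation-invariant state of every finite-range chain satisfies*

$$\boxed{\,S\le S_{neq}(E,J)\equiv\tfrac12S_{eq}(E+J/v)+\tfrac12S_{eq}(E-J/v)\,} \tag{12}$$

*and*

$$|J|\le v\min(E,\;E_{max}-E). \tag{13}$$

Eq. (13) follows because $S\ge0$ excludes the value $-\infty$ on the right side of Eq. (12).

From now on we take $J\ge0$ and write $E_\pm=E\pm J/v=E(1\pm q)$. No carriers have been assumed, yet $E_\pm$ have a direct meaning. By Eq. (9), if a long segment is cut out of a stationary state, its two halves reach energy densities arbitrarily close to $E_-$ and $E_+$ at times just below $\ell/v$.

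The information entropy of Ref. [4] now appears as a consequence. Suppose that the Gibbs states with energy densities between $E_-$ and $E_+$ obey $\chi\le\Delta E_{eq}$. Such a $\Delta$ exists whenever Eq. (13) is strict. Then $\beta+\Delta^{-1}\ln E_{eq}(\beta)$ is nondecreasing in $\beta$. Since $S_{eq}'=\beta$, the function $S_{eq}(x)+\Delta^{-1}x\ln x$ is concave on $[E_-,E_+]$. Its midpoint inequality and Eq. (12) give

$$S_{eq}(E)-S\ge\frac{E}{\Delta}\,I(q). \tag{14}$$

For independent fermions with energies $\epsilon\in[0,\Delta]$ and occupations $f$, one has $\chi=\int\epsilon^2f(1-f)\,dk/2\pi\le\Delta E_{eq}$. Thus $\Delta$ plays the part of a carrier energy, and $I(q)$ is a minimum entropy loss per effective carrier in any interacting chain. For a Gibbs state the left side of Eq. (14) vanishes, which recovers $J=0$ [8].

*2.4 Nonequilibrium temperature and heat capacity in the maximum heat flux limit*

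As in Refs. [2,4], we define the temperature $\theta$ by differentiating the nonequilibrium entropy, here $S_{neq}$, at fixed flux. Let $\beta_\pm=1/T_\pm$, $\chi_\pm$ and $c_\pm$ now denote the equilibrium values at $E_\pm$. Using $d\beta/dE_{eq}=-1/\chi$, we find

$$\frac1\theta=\left(\frac{\partial S_{neq}}{\partial E}\right)_J=\frac{\beta_++\beta_-}{2}, \tag{15}$$

$$c_{neq}=\left(\frac{\partial E}{\partial\theta}\right)_J=\frac{(\beta_++\beta_-)^2}{2}\,\frac{\chi_+\chi_-}{\chi_++\chi_-}. \tag{16}$$

Consider $q\to1$ at fixed $E$ or fixed $J$. Then $E_-\to0$. We assume that $E_+$ tends to an interior point of $(0,E_{max})$ at which $\chi>0$.

In this limit $\beta_-\to\infty$ while $\beta_+$ stays bounded. Eq. (15) gives $\theta/T_-\to2$, so $\theta\to0$ for every chain. Eq. (16) can be written as

$$c_{neq}=\frac{(1+\beta_+/\beta_-)^2}{2}\left(\frac1{c_-}+\frac1{\beta_-^2\chi_+}\right)^{-1}. \tag{17}$$

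The prefactor tends to $1/2$ and the last term in the brackets tends to zero. Moreover, $T_-$ runs through all small temperatures. Therefore *$c_{neq}\to0$ in the maximum heat flux limit if and only if the equilibrium heat capacity vanishes as $T\to0$.* If $c$ is bounded at low temperature, then $c_{neq}/c_-\to1/2$. The nonequilibrium conductivity of Ref. [4] is proportional to $c_{neq}$ at fixed diffusivity, so the same criterion applies to it.

The entropy behaves differently:

$$S_{neq}\to\tfrac12S_{eq}(0)+\tfrac12S_{eq}(2E)>0. \tag{18}$$

Section 3.1 shows that actual states approach this value. The vanishing of the information entropy $\ln 2-I(q)$ thus signals the loss of the directional disorder only.

A third law for the actual entropy holds at the *absolute* maximum of the flux. If $J\to vE_{max}/2$, Eq. (13) forces $E_-\to0$ and $E_+\to E_{max}$. Eq. (12) then gives $\limsup S\le[S_{eq}(0)+S_{eq}(E_{max})]/2$. Hence $S\to0$ for any chain without residual entropy at the two ends of its spectrum.

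*2.5 Maximum heat flux between two reservoirs*

Let $\omega_1$ and $\omega_2$ be the Gibbs states at $\beta_1<\beta_2$, with energy densities $E_1>E_2$. Prepare the product of $\omega_1$ restricted to $x\le0$ and $\omega_2$ restricted to $x>0$, and evolve it with $H$. Let $Q_\rightarrow(t)$ be the heat transferred to the right. Let $Q_\leftarrow(t)$ be the heat transferred to the left when the two reservoirs are exchanged.

We apply section 2.2 to the ring, with $\rho=\omega_1|_A\otimes\omega_2|_B$ and $\ell=\max(\lceil wt\rceil,4R)$. On the ring,

$$i\Big[K,\sum_{x\in B}h_x\Big]=j-j',$$

where $j'$ is $j$ rotated by $\ell$ sites. This rotation preserves $K$ and exchanges the two reservoirs. Eq. (7) therefore applies at both junctions. With $\mathcal Q=Q_\rightarrow+Q_\leftarrow$ it gives

$$U_A=\ell E_1-\mathcal Q+O(1),\qquad U_B=\ell E_2+\mathcal Q+O(1). \tag{19}$$

The initial entropy is at least $\ell\sum_{i=1,2}[\beta_iE_i+\psi(\beta_i)]$. We use Eq. (8) with the temperatures *interchanged*, $\beta_A=\beta_2$ and $\beta_B=\beta_1$. By Eq. (2) the terms with $\psi$ cancel, and division by $\beta_2-\beta_1$ leaves

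$$Q_\rightarrow(t)+Q_\leftarrow(t)\le wt\,(E_1-E_2)+O(1)\left(1+\frac{|\beta_1|+|\beta_2|}{\beta_2-\beta_1}\right). \tag{20}$$

Suppose now that $h_0$ is invariant under reflection of its support. The Gibbs states are then reflection invariant, by uniqueness. The map $x\to1-x$ exchanges the two preparations and sends $j$ to minus the current through a cut $R$ sites away. The heats through the two cuts differ by at most $2R\|h_0\|$, so $Q_\leftarrow=Q_\rightarrow+O(1)$.

Consequently, *for every reflection-symmetric finite-range chain and any two temperatures,*

$$\limsup_{t\to\infty}\frac{Q_\rightarrow(t)}{t}\le\frac v2\,(E_1-E_2). \tag{21}$$

The right side is the flux of two collisionless streams. For close temperatures it limits the thermal conductance to $vc/2$. Unlike the lower bound of Ref. [9], Eq. (21) requires no conserved current, no regularity condition and no convergence to a steady state.

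## 3. Comparison with quantum and classical systems

*3.1 Quantum chains that approach the bounds*

Fix $v>0$ and $\epsilon_0\ge0$, and let $\epsilon(k)=\epsilon_0+v|k|$ on $[-\pi,\pi]$. Let $\epsilon_M$ be its Fejér mean of order $M$. This is an even, nonnegative trigonometric polynomial with $|\epsilon_M'|\le v$. As $M\to\infty$, $\epsilon_M\to\epsilon$ uniformly and $\epsilon_M'\to v\,\mathrm{sgn}\,k$ almost everywhere.

Consider free fermions with dispersion $\epsilon_M$. We take $h_x$ to be the second quantization of $(P_x\epsilon_M+\epsilon_MP_x)/2$, where $P_x$ projects on site $x$. After relabeling and the Jordan–Wigner map, this is a reflection-symmetric spin-1/2 chain with $R=2M$.

The one-particle propagator is $\int e^{ikx-it\epsilon_M(k)}dk/2\pi$. For any $w>v$ and sufficiently small $a>0$, we have $|\mathrm{Im}\,\epsilon_M(k\pm ia)|\le aw$. Shifting the contour bounds the propagator by $e^{-a(|x|-wt)}$. Since $h_0$ is quadratic, truncating the propagator proves Eq. (5) with the same $v$ for every $M$.

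Choose any $\beta_+\le\beta_-$. Take the quasi-free state with occupations $n(k)=1/(e^{\beta_\pm\epsilon_M(k)}+1)$ for $\pm k>0$. The values $\beta_-=\infty$ and $\beta_+=-\infty$ are allowed and denote empty and filled modes. This state is stationary and translation invariant, with

$$E_M=\int\epsilon_Mn\,\frac{dk}{2\pi},\qquad J_M=\int\epsilon_M\epsilon_M'n\,\frac{dk}{2\pi},\qquad S_M=\int\eta(n)\,\frac{dk}{2\pi}. \tag{22}$$

Here $\eta(n)=-n\ln n-(1-n)\ln(1-n)$, and the last formula is the entropy density of a quasi-free state [18]. Dominated convergence gives

$$E_M\pm J_M/v\to E_{eq}(\beta_\pm),\qquad S_M\to\tfrac12\sum_\pm S_{eq}\big(E_{eq}(\beta_\pm)\big), \tag{23}$$

where the equilibrium functions refer to the limiting dispersion $\epsilon$.

We also have $\psi_M(\beta)\to\psi(\beta)$ at every $\beta$. By Eq. (3), the upper limit of the right side of Eq. (12) for the $M$th chain is therefore at most $\lim S_M$. Together with Eq. (12) itself, this proves that the difference between its two sides tends to zero. As $\beta_\pm$ vary, this happens at every point with $J\ge0$ in the region (13), including its boundary.

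In particular, take $\beta_-=\infty$ and finite $\beta_+$. Then $q\to1$ while $S_M$ tends to the positive value (18), although these chains have no residual entropy. *No bound valid for all chains can force $S$ to zero as $q\to1$.*

For the two reservoirs of section 2.5, the initial one-particle density matrix is $\Pi f_1\Pi+(1-\Pi)f_2(1-\Pi)$. Here $f_i$ are the Fermi functions and $\Pi$ projects on $x\le0$. In time $t$, $\Pi$ evolves into the projection on $x-t\epsilon_M'\le0$. Since $\epsilon'_M\ne0$ almost everywhere, this converges strongly to the projection on $\epsilon_M'>0$. We recover the known free-fermion current (cf. Ref. [19]):

$$\lim_{t\to\infty}\frac{Q_\rightarrow}{t}=\int_{\epsilon_M'>0}\epsilon_M\epsilon_M'(f_1-f_2)\,\frac{dk}{2\pi}\ \xrightarrow{M\to\infty}\ \frac v2(E_1-E_2). \tag{24}$$

Thus Eqs. (12), (13) and (21) are all optimal within the class of finite-range chains.

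*3.2 Quantum harmonic oscillator*

The mean energy of a quantum oscillator is its zero-point energy plus a thermal part that vanishes at $T=0$. The definition of $E_-$ and Eq. (15) give an exact decomposition of the same kind:

$$E=\frac Jv+E_{eq}\!\left(\frac2\theta-\beta_+\right). \tag{25}$$

By Eq. (13), no state with flux $J$ has energy density below $J/v$. The zero-point role of the flux proposed in Ref. [4] therefore holds for all finite-range interactions.

Eq. (25) also identifies the thermal part. It is the equilibrium energy of the chain itself, evaluated at a temperature that approaches $\theta/2$. The resemblance to low-temperature behavior thus comes from the freezing of one of the two streams.

*3.3 Classical anharmonic chains*

Molecular dynamics uses classical chains such as

$$\dot r_x=p_{x+1}-p_x,\qquad \dot p_x=V'(r_x)-V'(r_{x-1}), \tag{26}$$

with $h_x=p_x^2/2+V(r_x)$ and $j=-p_1V'(r_0)$. Assume that $V\in C^2$, $|V''|\le\kappa$, $\min V=0$, and that $V$ grows at least quadratically. The equations are globally Lipschitz on sequences of at most linear growth, so the flow is well defined there.

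Let $\omega$ be a stationary, translation-invariant probability measure with finite second moments. Entropies are now taken with respect to Lebesgue measure. We have $\psi(\beta)=\ln\int e^{-\beta h_0}dr\,dp$ and $\ln Z_\ell=\ell\psi$, and Eq. (3) is restricted to $\beta>0$.

Isolate $\Lambda$ by replacing $p_{\ell+1}$ and $V'(r_{-\ell})$ with zero in Eq. (26), and mark this evolution with a tilde. It preserves $H_\Lambda$ and phase-space volume, and $dH_B/dt=\tilde j$. Hence Eq. (8) holds for $\beta_A,\beta_B>0$. It remains to replace Eq. (7), which we do by a standard propagation estimate (cf. Ref. [20]).

For $x\in\Lambda$, define in the norm of $L^2(\omega)$

$$y_x=\|p_x-\tilde p_x\|,\qquad y_{x+1/2}=\sqrt\kappa\,\|r_x-\tilde r_x\|.$$

The index $m$ of $y_m$ runs in half steps from $m_-=1-\ell$ to $m_+=\ell+1/2$. We put $y_m=0$ outside this range. Subtracting the two evolutions gives

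$$y_m(t)\le\int_0^t\left[\sqrt\kappa\,(y_{m-1/2}+y_{m+1/2})+F\,(\delta_{m,m_-}+\delta_{m,m_+})\right]du, \tag{27}$$

where $F=\max(\sqrt\kappa\,\|p_0\|,\|V'(r_0)\|)$ is constant by stationarity.

The weight $g_m=e^{-a(m-m_-)}+e^{-a(m_+-m)}$ is at least one at both ends. It satisfies $g_{m-1/2}+g_{m+1/2}=2\cosh(a/2)\,g_m$. Gronwall's inequality for $\max_m y_m/g_m$ therefore yields

$$y_m(t)\le(F/\mu)\,g_m\,e^{\mu t},\qquad\mu=2\sqrt\kappa\cosh(a/2). \tag{28}$$

Choose $a=2.4$ and $v=1.51\sqrt\kappa$, so that $v>\mu/a$. Then $y_{1/2}$ and $y_1$ are exponentially small in $\ell$ for $t\le\ell/v$. The Cauchy–Schwarz inequality gives

$$|\omega(\tilde j-j)|\le\|V'(r_0)\|\,y_1+\sqrt\kappa\,(\|p_1\|+y_1)\,y_{1/2},$$

so the difference of the currents is exponentially small too.

At $t=\ell/v$ we obtain $U_B/\ell\to E+J/v$ and $U_A/\ell\to E-J/v$. Both energies are nonnegative, so $|J|\le vE$. Eq. (8) and subadditivity then give Eq. (12), as before. *Both bounds hold for these anharmonic chains with $v=1.51\sqrt\kappa$.*

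For a harmonic potential, $S_{eq}=\ln E+\mathrm{const}$. Then $\theta=E(1-q^2)$ and $c_{neq}=1/(1+q^2)\to1/2$. In agreement with Eq. (17), a large flux alone does not make the heat capacity of a classical system vanish.

*3.4 Comments*

The inequalities concern actual states, whereas $\theta$ and $c_{neq}$ are derivatives of the bound $S_{neq}$. We do not claim that a local thermometer reads $\theta$.

Optimality refers to the class of all finite-range quantum chains. A particular chain may stay far from the bounds, for example when its transport is diffusive or its thermal excitations are much slower than $v$. The range of the chains in section 3.1 grows with $M$, and we leave open whether a single finite-range interacting chain can have $q=1$ exactly. The classical constant $1.51$ is not claimed to be optimal, and quantum oscillator chains with unbounded local energy are not covered.

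## 4. Conclusion

Finite propagation speed and the second law limit the flux and entropy of every finite-range quantum chain to the values of a two-stream system built from its own equilibrium equation of state. They also limit the flux between two reservoirs of a reflection-symmetric chain to the collisionless value. These bounds need no kinetic equation or quasiparticles, and they cannot be improved in general.

In the maximum heat flux limit, $J/v$ is a zero-point energy and the nonequilibrium temperature vanishes. The nonequilibrium heat capacity vanishes exactly when the equilibrium heat capacity does at absolute zero. The entropy need not vanish as $q\to1$. In the absence of residual entropy, it must vanish as the flux approaches the absolute limit $vE_{max}/2$.
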